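\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{cited}{Theorem}
\DeclareMathOperator{\tr}{tr}
\newcommand{\doo}{\mathrm{do}}
\newcommand{\rf}{\par\noindent\hangindent=1.5em}

\title{Sharp Bounds on Causal Effects in Instrumental Variable Models
with Quantum Confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Instrumental variables are a standard way of learning about a treatment that
shares a hidden cause with its outcome. When the observed variables take
finitely many values, sharp bounds on the treatment effect are given by a linear
program (Balke \& Pearl, 1997). These bounds can fail if the hidden cause is a
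quantum system (Gachechiladze, Miklin, \& Chaves, 2020), and no general method
for finding sharp bounds in that case has been known. We prove that no such
method exists. Even for a binary outcome, no algorithm approximates the sharp
quantum bound to within any error smaller than the trivial one, and no
computable hierarchy of valid bounds converges to it. We then show that the
classical bounds can fail almost completely: data may pass every classical test
and identify an effect of $1$ when the true effect is arbitrarily close to $-1$.
Finally, we find how far quantum data can be from the classical model. The
supremum of the total variation distance is exactly $1/e$.
\end{abstract}

An investigator who cannot assign a treatment can often assign something that
influences it. In a trial with imperfect compliance, for example, the
recommendation is randomized, while the treatment actually taken depends on
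unrecorded features of the patient. If the recommendation acts on the outcome
only through the treatment, it is called an \emph{instrument}.

An instrument does not usually determine the effect of the treatment, but it
confines the effect to an interval. It also restricts the data, so that the
assumptions can be tested (Pearl, 1995). For variables with finitely many values,
both matters are well understood. The interval is found by linear programming
(Balke \& Pearl, 1997), and the restrictions are finitely many linear
inequalities (Bonet, 2001; Song, Guo, Chan, \& Richardson, 2024; Sachs, Gabriel,
Evans, \& Sj\"olander, 2026).

These results treat the hidden cause as a random variable. In a physical
experiment it may instead be an entangled state. Such a cause can violate the
classical restrictions (Chaves et al., 2018; Van Himbeeck et al., 2019) and the
classical bounds (Gachechiladze et al., 2020), and both kinds of violation have
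been observed (Chaves et al., 2018; Agresti et al., 2022). This leaves the
problem of replacing the linear program by a method that is sharp for quantum
causes. To our knowledge that problem has remained open, and the largest
possible size of the two kinds of violation has not been determined.

We have two aims. The first is to settle the problem in the negative: the sharp
quantum bound cannot be computed, or even approximated. The second is to
determine the worst case of both violations. Our main tool is a family of data
sets, indexed by graphs, for which we find the classical and the quantum bound
exactly.

Section 1 reviews the classical analysis and its known failures. Section 2
defines quantum models. Section 3 introduces our data sets through two examples
and states the results, and Section 4 concludes. All proofs are in the
supplement.

\section{Instrumental Variable Analysis Using Linear Programs}

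We write $Z$ for the instrument, $A$ for the treatment and $Y$ for the outcome.
Each takes finitely many values. By \emph{data} we mean a conditional
distribution $p(a,y\mid z)$. The assumed causal diagram is shown in
Fig.~\ref{iv}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,every node/.style={draw,circle,minimum size=8mm}]
\node (z) at (0,0) {$Z$};
\node (a) at (2,0) {$A$};
\node (y) at (4,0) {$Y$};
\node[dashed] (u) at (3,1.3) {$U$};
\draw[->] (z)--(a); \draw[->] (a)--(y);
\draw[->] (u)--(a); \draw[->] (u)--(y);
\end{tikzpicture}
\caption{The instrumental variable setting. The common cause $U$ is hidden.}
\label{iv}
\end{figure}

In a \emph{classical model}, $U$ is a random variable independent of $Z$. It
determines a treatment $A(z)$ for every $z$ and an outcome $Y(a)$ for every $a$.
We observe $A=A(Z)$ and $Y=Y(A)$, and $p(y\mid\doo(a))$ is the distribution of
$Y(a)$. There are finitely many possible tables of responses $A(\cdot),Y(\cdot)$,
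so $U$ may be taken to be finite.

When discussing effects we take $Y\in\{0,1\}$, and compare two designated
treatments $t_1$ and $t_0$:
\[
\tau=p(1\mid\doo(t_1))-p(1\mid\doo(t_0)).
\]
The \emph{sharp classical bound} $L_C(p)$ is the least value of $\tau$ among
classical models with data $p$. Upper bounds are obtained by exchanging $t_1$
and $t_0$. Both $p$ and $\tau$ are linear in the distribution of the response
table. The attainable pairs $(p,\tau)$ therefore form a polytope, and $L_C(p)$
is the value of a linear program.

\subsection{Problems with the Linear Programming Method}

The linear program uses a joint distribution for outcomes under different
treatments, although no experiment reveals two of them together. Some
conclusions do not need this joint distribution. The inequality
\begin{equation}\label{single}
p(a,y\mid z)\le p(y\mid\doo(a))
\end{equation}
involves one treatment at a time. It gives the instrumental inequality of Pearl
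(1995),
\begin{equation}\label{pearl}
\sum_y\max_z p(a,y\mid z)\le 1\qquad\text{for every }a,
\end{equation}
and the natural bound (Manski, 1990),
\begin{equation}\label{natural}
\tau\ge\max_z p(t_1,1\mid z)+\max_z p(t_0,0\mid z)-1 .
\end{equation}

Conclusions beyond these may fail for a quantum cause. An expression that Bonet
(2001) bounded by $2$ reaches $(3+\sqrt2)/2$ (Chaves et al., 2018; Van Himbeeck
et al., 2019; see also Khanna, Pusey, \& Colbeck, 2026). With binary variables,
a Balke--Pearl bound can exceed the true effect by $3-2\sqrt2\approx0.17$
(Gachechiladze et al., 2020). The latter authors also gave a bound for binary
variables that is valid for quantum causes. For larger state spaces, the
semidefinite hierarchy of Navascu\'es, Pironio, and Ac\'in (2008) supplies a
sequence of valid bounds, with no guarantee of sharpness.

\section{Quantum Confounders and Interventions}

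A \emph{state} is a positive semidefinite matrix of trace one. A
\emph{measurement} is a finite family of positive semidefinite matrices summing
to the identity $I$. All matrices in this paper are finite.

A \emph{quantum model} consists of a state $\omega$ on a tensor product of two
spaces, a measurement $(M_{a|z})_a$ on the first space for each $z$, and a
measurement $(N_{y|a})_y$ on the second space for each $a$. Its data and
interventional distributions are
\[
p(a,y\mid z)=\tr\omega(M_{a|z}\otimes N_{y|a}),\qquad
p(y\mid\doo(a))=\tr\omega(I\otimes N_{y|a}).
\]
This is the usual definition (Henson, Lal, \& Pusey, 2014; Gachechiladze et al.,
2020). Classical models correspond to the case in which all the matrices are
diagonal. Since $M_{a|z}\le I$, statements (\ref{single})--(\ref{natural}) hold
in every quantum model. The \emph{sharp quantum bound} $L_Q(p)$ is the infimum
of $\tau$ over quantum models with data $p$.

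The model describes a Bell experiment in which the second setting always equals
the first result (Van Himbeeck et al., 2019). Optimization over general Bell
experiments is uncomputable (Ji, Natarajan, Vidick, Wright, \& Yuen, 2020), but
this does not by itself apply to $L_Q$. The data show only part of the Bell
experiment, and $\tau$ involves only the second system. A reduction must also
write down valid data without knowing the measurements that produce them.

\section{Sharp Bounds with Quantum Confounding}

We meet these requirements with the following data sets. Graphs are finite,
simple, undirected and nonempty. They describe relations among treatment
levels; the causal diagram is always that of Fig.~\ref{iv}.

\begin{definition}[graph data]
Let $G$ be a graph with vertex set $V$, and let $0<\delta\le1$. The data
$p_{G,\delta}$ have a binary outcome and treatments $V\cup\{t_0,t_1\}$. The
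instrument takes the following values.
\begin{itemize}
\item A value $z=v$ for each $v\in V$. Here $A=v$, and $Y=1$ with probability
$\delta$.
\item A value $z=(v,a)$ for each $v\in V$ and each $a$ that is $t_0$, $t_1$ or a
neighbor of $v$. With probability $1-\delta$ we observe $(A,Y)=(v,0)$. With
probability $\delta$ we observe $A=a$, together with $Y=1$ if $a=t_1$ and $Y=0$
otherwise.
\end{itemize}
\end{definition}

Consider these data in a classical model. The value $z=v$ shows that $Y(v)=1$
for a fraction $\delta$ of the units. Under $z=(v,a)$, the units taking $v$ must
be exactly those with $Y(v)=0$. The others take $a$ and reveal $Y(a)$. Thus
$Y(v)=1$ forces $Y(u)=0$ for every neighbor $u$, and also forces $Y(t_1)=1$ and
$Y(t_0)=0$.

For a first example, let $G$ be a triangle and $\delta=1/3$. The three events
$Y(v)=1$ are disjoint, so they cover the population. Hence $\tau=1$, although
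the natural bound is only $-1/3$.

Our second example uses the square of Mermin (1990) and Peres (1990). Call the
rows and columns of a $3\times3$ array its \emph{lines}. A labeling of a line by
three bits is \emph{valid} if its sum is even for a row, or odd for a column. No
labeling of the array is valid on all six lines, since the sum of the nine bits
would be both even and odd. Let $\Gamma$ be the graph whose $24$ vertices are
the validly labeled lines, two being adjacent if they disagree on a common cell.
For $\delta=5/24$, we will see that classical models exist and all have
$\tau=1$. A quantum model with the same data has $\tau=2/3$.

\subsection{Bounds as Functions of the Graph}

\begin{definition}[packing]
A \emph{packing} of $G$ is a state $\rho$ together with orthogonal projections
$(P_v)_{v\in V}$, such that each $P_v$ commutes with $\rho$, and $P_uP_v=0$ for
adjacent $u,v$. The \emph{weight} of $v$ is $\tr\rho P_v$. A packing is
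\emph{classical} if all its matrices are diagonal. We write $\kappa_Q(G)$ for
the supremum of the smallest weight over all packings, and $\kappa_C(G)$ for the
supremum over classical packings.
\end{definition}

A classical packing is a random independent set, so $1/\kappa_C$ is the
fractional chromatic number. The quantity $1/\kappa_Q$ is the projective rank of
Man\v{c}inska and Roberson (2016), in the form given by Paulsen, Severini,
Stahlke, Todorov, and Winter (2016). We use only the definition above.

\begin{theorem}[bounds for graph data]\label{formula}
The data $p_{G,\delta}$ have a quantum model if and only if $G$ has a packing
with all weights at least $\delta$. In that case
\[
L_Q(p_{G,\delta})=\frac{2\delta}{\kappa_Q(G)}-1 .
\]
The same statement holds for classical models, classical packings, $L_C$ and
$\kappa_C$.
\end{theorem}

Poderini, Chaves, Agresti, Carvacho, and Sciarrino (2019) used graph parameters
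to bound the violation of a given instrumental inequality.
Theorem~\ref{formula} goes in the other direction. It starts from an arbitrary
graph, and recovers its parameters exactly from bounds on an effect.

\subsection{Computing the Quantum Bound}

We can now state our main result.

\begin{theorem}[uncomputability]\label{main}
Consider data with rational entries and a binary outcome.
\begin{enumerate}
\item[(a)] Fix $0<\varepsilon<1$. No algorithm returns a rational number within
$\varepsilon$ of $L_Q(p)$ for every such $p$ that has a quantum model.
\item[(b)] No algorithm lists a sequence of rational numbers with supremum
$L_Q(p)$ for every such $p$ that has a classical model.
\end{enumerate}
\end{theorem}

Nothing is required of the algorithms on other inputs. Since
$L_Q(p)\in[-1,1]$, always answering $0$ has error at most $1$, so part (a)
cannot be improved. Part (b) applies to every computable hierarchy of valid
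bounds, including the semidefinite one. Each such hierarchy stays strictly below
the sharp quantum bound on some data set that passes all classical tests.

\subsection{The Size of the Classical Error}

One might hope that the classical bound is at least close to the quantum one.
Products of the graph $\Gamma$ show that it need not be.

\begin{corollary}[reversal of an identified effect]\label{reversal}
For every $r\ge1$ there are data with a binary outcome such that classical
models exist and all have $\tau=1$, while some quantum model has
$\tau=2(5/6)^r-1$. For every $\varepsilon>0$ there are strictly positive data
with a classical model such that $L_C\ge1-\varepsilon$ and
$L_Q\le-1+\varepsilon$.
\end{corollary}

In the first case, a classical analyst would find no evidence against the model,
and would conclude that every unit does better under $t_1$ than under $t_0$. For
large $r$, an experiment assigning the two treatments would show almost the
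opposite.

The data themselves can be imitated to a greater extent. Let
\[
d(p)=\min_{p'}\max_z\frac12\sum_{a,y}\bigl|p(a,y\mid z)-p'(a,y\mid z)\bigr|,
\]
where $p'$ ranges over data with a classical model on the same state spaces.

\begin{theorem}[distance from the classical model]\label{distance}
If $p$ satisfies (\ref{pearl}), then $d(p)\le1/e$. The supremum of $d(p)$ over
data with a quantum model, on all finite state spaces, equals $1/e$.
\end{theorem}

Thus in the worst case quantum causes move the data as far from the classical
model as Pearl's inequality permits. The constant comes from covering problems.
Our upper bound is an instance of fair contention resolution (Feige \&
Vondr\'ak, 2006), and our lower bound adapts the construction of Feige (1998).
Barman and Fawzi (2018) found the related ratio $1-1/e$ between unassisted and
no-signaling channel coding.

\section{Conclusions}

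The linear program for instrumental variable bounds has no computable
counterpart for quantum confounders, even an approximate one. Using the
classical program in its place can turn an effect near $-1$ into an identified
effect of $1$, with no sign of trouble in the data. Pearl's inequality and the
natural bound remain valid, and the former guarantees that the data are within
$1/e$ of the classical model.

Our constructions need a growing number of treatment and instrument levels, and
the data used for Theorem~\ref{main} contain zeros. We have not determined
whether the sharp quantum bound is computable for a binary treatment, or for
strictly positive data.

\appendix
\section{Overview of the Proofs}

This supplement proves the results above. We first record some operations on
packings. We then show that every model of the graph data yields a packing and
obeys the bound in Theorem~\ref{formula} (soundness), and that every packing
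yields a model, so that the bound is sharp (completeness). Next we prove
Theorem~\ref{main}. Corollary~\ref{reversal} and Theorem~\ref{distance} come
last.

\subsection{A Note on Notation}

A statement about $\kappa$ without a subscript holds for both $\kappa_C$ and
$\kappa_Q$. One proof serves for both, because the operations involved keep
diagonal matrices diagonal.

We use two facts of linear algebra. First, for positive semidefinite $B,B'$,
\begin{equation}\label{zero}
\tr BB'=0\quad\text{implies}\quad BB'=B'B=0 .
\end{equation}
Second, let $\rho=\sum_i\lambda_i|i\rangle\langle i|$ be a state written in an
eigenbasis, and put $\psi_\rho=\sum_i\sqrt{\lambda_i}\,|i\rangle\otimes|i\rangle$.
Take transposes in this basis. If $B$ commutes with $\rho$, then for every $B'$,
\begin{equation}\label{purify}
\langle\psi_\rho|B^T\otimes B'|\psi_\rho\rangle
=\tr\rho^{1/2}B\rho^{1/2}B'=\tr\rho BB' .
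\end{equation}

\subsection{Operations on Packings}

Choosing one vertex uniformly shows that $1/|V|\le\kappa(G)\le1$, and that $G$
has a classical packing with all weights $1/|V|$.

The weights of a packing can be lowered to any prescribed nonnegative values. To
do so, tensor $\rho$ with the diagonal state of independent biased coins, one
for each vertex, and tensor $P_v$ with the indicator that coin $v$ shows heads.

For a nonempty set $S$ of vertices, let $J_S$ project onto the span of the
ranges of $P_v$, $v\in S$. This span is invariant under $\rho$, so $J_S$
commutes with $\rho$. If $\tr\rho J_S>0$, the state $\rho J_S/\tr\rho J_S$ and
the projections $(P_v)_{v\in S}$ form a packing of the induced subgraph $G_S$.
Consequently
\begin{equation}\label{span}
\min_{v\in S}\tr\rho P_v\le\kappa(G_S)\,\tr\rho J_S .
\end{equation}
This also holds if $\tr\rho J_S=0$, since $P_v\le J_S$.

The lexicographic product $G\circ H$ has a vertex $(u,v)$ for each vertex $u$ of
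$G$ and $v$ of $H$. It joins $(u,v)$ to $(u',v')$ if $u,u'$ are adjacent, or if
$u=u'$ and $v,v'$ are adjacent. We write $G^r$ for the product of $r$ copies of
$G$. Product rules of the following kind are known (for projective rank, see
Cubitt et al., 2014), and we include the short proof.

\begin{lemma}\label{product}
$\kappa(G\circ H)=\kappa(G)\kappa(H)$.
\end{lemma}

\begin{proof}
The tensor product of a packing of $G$ and a packing of $H$ is a packing of
$G\circ H$, and the weights multiply. This gives one inequality.

Conversely, take a packing of $G\circ H$ with smallest weight $w$. Let $J_u$ be
the projection $J_S$ for the copy $S$ of $H$ over $u$. By (\ref{span}),
$\tr\rho J_u\ge w/\kappa(H)$. If $u,u'$ are adjacent, each range spanning $J_u$
is orthogonal to each range spanning $J_{u'}$, so $J_uJ_{u'}=0$. Thus the $J_u$
form a packing of $G$, and $w/\kappa(H)\le\kappa(G)$.
\end{proof}

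\subsection{The Soundness Proof}

The argument resembles the one showing that synchronous Bell correlations come
from traces (Paulsen et al., 2016).

Take a model of $p_{G,\delta}$. Writing $\tr_1$ for the partial trace over the
first space, put
\[
\rho=\tr_1\omega,\qquad
\sigma_{a|z}=\tr_1\bigl((M_{a|z}\otimes I)\,\omega\bigr).
\]
The $\sigma_{a|z}$ are positive semidefinite, they sum over $a$ to $\rho$, and
$p(a,y\mid z)=\tr\sigma_{a|z}N_{y|a}$. Compressing the $N_{y|a}$ to the support
of $\rho$ changes neither $p$ nor $\tau$, so we assume that $\rho$ is
invertible. Abbreviate $N_{1|a}$ to $N_a$. A treatment with probability zero
under $z$ has $\sigma_{a|z}=0$.

For $z=v$ we have $\sigma_{v|z}=\rho$, and hence $\tr\rho N_v=\delta$.

For $z=(v,a)$ we have $\rho=\sigma+\sigma'$, where $\sigma=\sigma_{a|z}$ and
$\sigma'=\sigma_{v|z}$. The data give $\tr\sigma=\delta$ and $\tr\sigma'N_v=0$.
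Therefore $\tr\sigma N_v=\tr\rho N_v=\delta$, that is, $\tr\sigma(I-N_v)=0$. By
(\ref{zero}), $N_v\sigma'=0$ and $N_v\sigma=\sigma$. Adding these gives
\begin{equation}\label{rigid}
N_v\rho=\sigma .
\end{equation}
Since $\sigma$ is Hermitian, $N_v$ commutes with $\rho$. Also
$N_v^2\rho=N_v\sigma=\sigma=N_v\rho$, so $N_v$ is a projection. This applies to
every vertex $v$, because $(v,t_1)$ is always an instrument value.

We now use the outcome observed under treatment $a$. If $a$ is $t_0$ or a
neighbor of $v$, then $\tr\sigma N_a=0$. By (\ref{zero}), (\ref{rigid}) and the
invertibility of $\rho$, this gives $N_aN_v=0$. If $a=t_1$, the same reasoning
gives $(I-N_{t_1})N_v=0$.

It follows that $\rho$ and $(N_v)_{v\in V}$ form a packing with all weights
$\delta$. It is classical if the model is. Let $J=J_V$ for this packing. On the
range of $J$, the matrix $N_{t_1}$ acts as the identity and $N_{t_0}$ acts as
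zero. Both lie between $0$ and $I$, so $N_{t_1}\ge J$ and $N_{t_0}\le I-J$. By
(\ref{span}),
\[
\tau=\tr\rho N_{t_1}-\tr\rho N_{t_0}\ge2\tr\rho J-1\ge\frac{2\delta}{\kappa(G)}-1 .
\]

\subsection{The Completeness Proof}

Take a packing with smallest weight $w\ge\delta$, and lower all weights to $w$.
Add a one-dimensional direct summand on which all projections vanish. Give it
mass $1-\delta/w$, and multiply the old state by $\delta/w$. The result is a
packing $(\rho,P_v)$ with all weights $\delta$, in which $J=J_V$ satisfies
$\tr\rho J\le\delta/w$.

Let $\omega=|\psi_\rho\rangle\langle\psi_\rho|$. If the packing is classical,
use instead the diagonal state $\sum_i\lambda_i|ii\rangle\langle ii|$, which
gives the same value $\tr\rho BB'$ as (\ref{purify}) for diagonal $B,B'$. For
$z=v$ set $M_{v|z}=I$. For $z=(v,a)$ set $M_{a|z}=P_v^T$ and $M_{v|z}=I-P_v^T$.
All other $M_{a|z}$ are zero. Finally set
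\[
N_{1|v}=P_v,\qquad N_{1|t_1}=J,\qquad N_{1|t_0}=I-J,\qquad N_{0|a}=I-N_{1|a}.
\]

We compute the data from (\ref{purify}). Under $z=v$ we have
$p(v,1\mid z)=\delta$. Under $z=(v,a)$, treatment $v$ has probability
$1-\delta$, and always gives outcome $0$ because $(I-P_v)P_v=0$. Treatment $a$
has probability $\delta$. It gives the required outcome because $P_vP_u=0$ for a
neighbor $u$, and $P_vJ=P_v$. So the data are $p_{G,\delta}$, and
\begin{equation}\label{attain}
\tau=2\tr\rho J-1\le\frac{2\delta}{w}-1 .
\end{equation}
Taking $w$ arbitrarily close to $\kappa(G)$ completes the proof of
Theorem~\ref{formula}. \qed

\subsection{The Uncomputability Proof}

In a two-player game, a pair of questions is drawn from a known distribution on
a finite set. Each player sees one question and gives an answer from a finite
set, and a fixed rule decides from the questions and answers whether they win.
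In a quantum strategy, each player answers by measuring one half of a shared
state. We use the following theorem.

\begin{cited}[Ji et al., 2020]
From a Turing machine one can compute a two-player game with the following
properties. If the machine does not halt on the empty input, every
finite-dimensional quantum strategy wins with probability at most $1/2$. If it
halts, some finite-dimensional strategy wins with probability $1$. This strategy
uses a unit vector $\psi\in\mathcal H\otimes\mathcal H$ and projective
measurements, and each projection $E$ of either player satisfies
$(E\otimes I)\psi=(I\otimes E)\psi$.
\end{cited}

The last sentence records the projectivity and consistency of what Ji et al.\
call a PCC strategy. The passage from games to packings in the next proof
follows Man\v{c}inska, Roberson, and Varvitsiotis (2016).

\begin{lemma}\label{above}
No algorithm, given a graph $G$, lists rational numbers with infimum
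$\kappa_Q(G)$.
\end{lemma}

\begin{proof}
Take the game of a Turing machine. Make the question sets of the two players
disjoint, and let $m$ be the total number of questions. Let $G$ have a vertex
$(x,s)$ for each question $x$ and answer $s$. Join distinct answers to the same
question. Also join $(x,s)$ to $(x',s')$ if the questions $x,x'$ are asked
together with positive probability and the answers $s,s'$ lose.

Suppose that the machine halts, and let $\rho=\tr_1|\psi\rangle\langle\psi|$.
For each projection $E$ of the strategy,
$E\rho=\tr_1((E\otimes I)|\psi\rangle\langle\psi|)$ is positive semidefinite. So
$E$ commutes with $\rho$, and we may restrict everything to the support of
$\rho$. Projections for distinct answers to one question are orthogonal. For the
projections $E,F$ of any other edge,
$\tr\rho EF=\langle\psi|E\otimes F|\psi\rangle=0$. Applying (\ref{zero}) to
$\rho E$ and $F$ gives $EF=0$. Thus $G$ has a packing of total weight $m$.

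Suppose that the machine does not halt, and take any packing of $G$, with total
weight $m-\gamma$. The projections $R_x=I-\sum_sP_{(x,s)}$ satisfy
$\sum_x\tr\rho R_x=\gamma$. Let the players share $\psi_\rho$. On question $x$,
a player uses the measurement formed by the $P_{(x,s)}$ and $R_x$, transposed
for the first player, and answers arbitrarily on the result $R_x$. By
(\ref{purify}), they can lose on $(x,x')$ only through one of the results $R_x$
and $R_{x'}$. This has probability at most $\gamma$. Hence $\gamma\ge1/2$.

It remains to pass from total weight to smallest weight. Let $D=4|V|$. For a
nonzero vector $n\in\{0,\dots,D\}^V$, form $G(n)$ by replacing each vertex $v$
with a clique of size $n_v$, and completely joining the cliques of adjacent
vertices. Put
\[
\beta=\max_n\ \kappa_Q(G(n))\sum_vn_v .
\]
Summing the projections within each clique turns a packing of $G(n)$ into a
packing of $G$ with the same total weight. So $\beta\le m-1/2$ if the machine
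does not halt.

If it halts, take weights $w_v$ summing to $m$, and let
$n_v=\lfloor Dw_v\rfloor$. Then $\sum_vn_v\ge Dm-|V|>0$. For each $v$ with
$n_v>0$, split $P_v$ into $n_v$ projections by tensoring with an independent
fair $n_v$-sided die. This gives a packing of $G(n)$ with weights
$w_v/n_v\ge1/D$. So $\beta\ge m-|V|/D=m-1/4$.

If the algorithm existed, we could run it on the finitely many graphs $G(n)$ in
parallel, and stop when the listed upper bounds show that $\beta<m-1/4$. We
would stop exactly when the machine does not halt. This is impossible, since the
non-halting machines are not recursively enumerable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For (b), given $G$ let $\delta=1/|V|$. By Theorem~\ref{formula}, $p_{G,\delta}$
has a classical model, and $L_Q(p_{G,\delta})=2\delta/\kappa_Q(G)-1>-1$. Suppose
we could list rationals $b_j$ with this supremum. The numbers $2\delta/(1+b_j)$,
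for $b_j>-1$, would have infimum $\kappa_Q(G)$. This contradicts
Lemma~\ref{above}.

For (a), suppose that the algorithm exists. By increasing $\varepsilon$ we may
assume it is rational. Fix a rational $c$ with $1<c<2/(1+\varepsilon)$, and let
$K=2/(1-\varepsilon)$. Given $G$, start with $\delta=1/|V|$. We maintain the
property that $G$ has a packing with all weights at least $\delta$, so that
$p_{G,\delta}$ is a legitimate input. Let $b$ be the answer on this input.

If $b\le0$, Theorem~\ref{formula} gives $2\delta/\kappa_Q(G)-1\le\varepsilon$,
and hence $\kappa_Q(G)>c\delta$. We replace $\delta$ by $c\delta$, which keeps
the property, and repeat. If $b>0$, then $2\delta/\kappa_Q(G)-1>-\varepsilon$,
and we stop. We must stop eventually, as $\delta\le\kappa_Q(G)\le1$ throughout.
At that point
\[
\delta\le\kappa_Q(G)\le K\delta .
\]

Apply this procedure to $G^r$, obtaining $\delta_r$. By Lemma~\ref{product},
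\[
\kappa_Q(G)\le(K\delta_r)^{1/r}\le K^{1/r}\kappa_Q(G).
\]
Rounding $(K\delta_r)^{1/r}$ up to a multiple of $1/r$ lists rationals with
infimum $\kappa_Q(G)$. This again contradicts Lemma~\ref{above}.
\end{proof}

\subsection{Remaining Proofs}

Both remaining results use the Mermin--Peres square. With Pauli matrices
$\mathsf X,\mathsf Y,\mathsf Z$, attach to each cell $c$ the matrix $O_c$ shown
below:
\[
\begin{array}{ccc}
I\otimes\mathsf Z&\mathsf Z\otimes I&\mathsf Z\otimes\mathsf Z\\
\mathsf X\otimes I&I\otimes\mathsf X&\mathsf X\otimes\mathsf X\\
-\mathsf X\otimes\mathsf Z&-\mathsf Z\otimes\mathsf X&\mathsf Y\otimes\mathsf Y
\end{array}
\]
These matrices are traceless and Hermitian, and each squares to $I$. Those on a
line commute. Their product is $I$ on each row and $-I$ on each column. For a
valid labeling $b$ of a line $\ell$, let
\[
P_{\ell,b}=\prod_{c\in\ell}\frac{I+(-1)^{b_c}O_c}{2}.
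\]
This is a projection, and expanding the product shows that its trace is $1$.
Projections whose labelings disagree on a cell are orthogonal. In particular,
the four projections of a line form a measurement.

\begin{proof}[Proof of Corollary~\ref{reversal}]
The state $I/4$ and the $P_{\ell,b}$ form a packing of $\Gamma$ with all weights
$1/4$. Since $\Gamma$ has a clique of size four, $\kappa_Q(\Gamma)=1/4$.

An independent set of $\Gamma$ has at most one labeling of each line. It cannot
have six, as these would label the array validly. So the weights of a classical
packing sum to at most $5$, and $\kappa_C(\Gamma)\le5/24$.

For equality, choose a line uniformly. Then choose uniformly a labeling of the
array that is invalid on that line only. Such labelings exist, since any row and
column parities with equal totals modulo $2$ can be realized. The five valid
lines form an independent set. Flipping the four corners of a rectangle
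preserves all parities, and such flips act transitively on the valid labelings
of any one line. Each vertex is therefore chosen with probability
$(5/6)(1/4)=5/24$.

Let $G=\Gamma^r$ and $\delta=(5/24)^r$. By Lemma~\ref{product},
$\kappa_C(G)=\delta$ and $\kappa_Q(G)=4^{-r}$, and tensor powers of the packings
above attain both values. By Theorem~\ref{formula}, $p=p_{G,\delta}$ has a
classical model and $L_C(p)=1$. By (\ref{attain}) and Theorem~\ref{formula}, it
has a quantum model with $\tau=2(5/6)^r-1$.

For the second claim, choose $r$ with $2(5/6)^r<\varepsilon$. Mix each of the
two models, with probability $\lambda$, with the model in which $A$ and $Y$ are
uniform whatever their parents are. Mixtures are realized by direct sums. The
resulting data $p_\lambda$ are strictly positive, and the quantum effect becomes
$(1-\lambda)(2(5/6)^r-1)$. Since the classical pairs $(p,\tau)$ form a compact
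set, $L_C(p_\lambda)\to1$ as $\lambda\to0$. Any small enough $\lambda>0$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{distance}, upper bound]
By (\ref{pearl}) there are distributions $q_a$ with $q_a(y)\ge p(a,y\mid z)$ for
all $z$. Draw the outcomes $Y(a)$ independently from the $q_a$. Call a pair
$(a,y)$ \emph{available} if $Y(a)=y$. Fix $z$. For a set $S$ of pairs, write
$S_a=\{y:(a,y)\in S\}$. The probability that $S$ contains an available pair is
\[
1-\prod_a\bigl(1-q_a(S_a)\bigr)\ge1-e^{-p(S\mid z)}\ge(1-1/e)\,p(S\mid z),
\]
where the last step uses concavity on $[0,1]$.

The supply and demand theorem (Gale, 1957) says that demands in a finite
bipartite network can all be met if each set of them is at most the total supply
adjacent to it. Give each table $Y(\cdot)$ a supply equal to its probability.
Give each pair $(a,y)$ the demand $(1-1/e)p(a,y\mid z)$, and join each table to
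its available pairs. We have just checked the hypothesis.

The resulting flow, with unused supply assigned to any available pair, is a
random rule for choosing $A(z)$ given the table. Doing this for each $z$ defines
a classical model with data $p'\ge(1-1/e)p$. For every $z$ the total variation
distance is $\sum_{a,y}\max(p-p',0)\le1/e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{distance}, lower bound]
Consider the following game. Choose a cell uniformly, and then one of its two
lines uniformly. The first player labels the line and the second labels the
cell. They win if the labeling of the line is valid and agrees with that of the
cell. Classical players cannot always win, since the second player's answers
would label the array validly. The parallel repetition theorem (Raz, 1998) says
that if a two-player game has classical value below $1$, then the best classical
probability $\eta_n$ of winning $n$ independent simultaneous copies tends to $0$.

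Fix $k$ and $n$. An instrument value is a tuple
$z=(c,\ell^1,\dots,\ell^k,g)$. Here $c$ is a sequence of $n$ cells, each
$\ell^i$ is a sequence of $n$ lines with $c_j\in\ell^i_j$, and $g$ is a function
from $\{0,1\}^n$ to $\{1,\dots,k\}$. A treatment is a pair $(i,\ell)$, with
$1\le i\le k$ and $\ell$ a sequence of $n$ lines. An outcome $y$ is a sequence
of $n$ triples of bits, read as labelings of the lines in the treatment. When
these lines pass through $c$, let $y[c]\in\{0,1\}^n$ be the labels at $c$. Call
$(a,y)$ \emph{good} for $z$ if, for some $i$,
\[
a=(i,\ell^i),\qquad y\text{ is valid on every line of }\ell^i,\qquad
g(y[c])=i .
\]

For the quantum model, take $n$ copies of $\psi_{I/4}$. On the first system,
measure $O_{c_j}^T$ on copy $j$, with result $(-1)^{s_j}$. Take the treatment
$(i,\ell^i)$ with $i=g(s)$. Under treatment $(i,\ell)$, measure
$(P_{\ell_j,b})_b$ on copy $j$ of the second system. By (\ref{purify}), $y[c]=s$
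with probability $1$. So the observed pair is always good.

Now fix a classical table $Y(\cdot)$, and draw $z$ uniformly. Then $c$ is
uniform, the $\ell^i$ are independent and uniform given $c$, and $g$ is uniform
and independent of the rest. Put $y^i=Y(i,\ell^i)$. Say that $i\ne i'$
\emph{collide} if $y^i$ and $y^{i'}$ are both valid and $y^i[c]=y^{i'}[c]$.

A given pair collides with probability at most $\eta_n$. To see this, play the
repeated game as follows. The first player answers $\ell$ with $Y(i,\ell)$. The
second, given $c$, privately draws lines $\ell'$ through $c$ and answers
$Y(i',\ell')[c]$. They win whenever there is a collision.

Condition on values of $c,\ell^1,\dots,\ell^k$ with no collision. For the
indices with $y^i$ valid, the events $g(y^i[c])=i$ concern distinct arguments of
$g$. They are therefore independent, each with probability $1/k$. It follows
that the probability that any treatment gives a good pair is at most
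\[
1-(1-1/k)^k+k^2\eta_n .
\]

In a classical model the table is independent of $Z$. The same number therefore
bounds the probability of a good pair, averaged over $z$. Hence our quantum data
satisfy $d(p)\ge(1-1/k)^k-k^2\eta_n$. Letting first $n$ and then $k$ tend to
infinity gives $1/e$. Quantum data satisfy (\ref{pearl}), so the upper bound
shows that this is the supremum.
\end{proof}

\section*{References}
\small

\rf Agresti, I., Poderini, D., Polacchi, B., Miklin, N., Gachechiladze, M., et
al. (2022). Experimental test of quantum causal influences. \emph{Science
Advances, 8}, eabm1515.

\rf Balke, A., \& Pearl, J. (1997). Bounds on treatment effects from studies
with imperfect compliance. \emph{Journal of the American Statistical
Association, 92}, 1171--1176.

\rf Barman, S., \& Fawzi, O. (2018). Algorithmic aspects of optimal channel
coding. \emph{IEEE Transactions on Information Theory, 64}, 1038--1045.

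\rf Bonet, B. (2001). Instrumentality tests revisited. \emph{Uncertainty in
Artificial Intelligence, 17}, 48--55.

\rf Chaves, R., Carvacho, G., Agresti, I., Di Giulio, V., Aolita, L., Giacomini,
S., \& Sciarrino, F. (2018). Quantum violation of an instrumental test.
\emph{Nature Physics, 14}, 291--296.

\rf Cubitt, T., Man\v{c}inska, L., Roberson, D. E., Severini, S., Stahlke, D.,
\& Winter, A. (2014). Bounds on entanglement-assisted source-channel coding via
the Lov\'asz $\vartheta$ number and its variants. \emph{IEEE Transactions on
Information Theory, 60}, 7330--7344.

\rf Feige, U. (1998). A threshold of $\ln n$ for approximating set cover.
\emph{Journal of the ACM, 45}, 634--652.

\rf Feige, U., \& Vondr\'ak, J. (2006). Approximation algorithms for allocation
problems: Improving the factor of $1-1/e$. \emph{Foundations of Computer
Science, 47}, 667--676.

\rf Gachechiladze, M., Miklin, N., \& Chaves, R. (2020). Quantifying causal
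influences in the presence of a quantum common cause. \emph{Physical Review
Letters, 125}, 230401.

\rf Gale, D. (1957). A theorem on flows in networks. \emph{Pacific Journal of
Mathematics, 7}, 1073--1082.

\rf Henson, J., Lal, R., \& Pusey, M. F. (2014). Theory-independent limits on
correlations from generalized Bayesian networks. \emph{New Journal of Physics,
16}, 113043.

\rf Ji, Z., Natarajan, A., Vidick, T., Wright, J., \& Yuen, H. (2020).
$\mathrm{MIP}^*=\mathrm{RE}$. arXiv:2001.04383.

\rf Khanna, S., Pusey, M. F., \& Colbeck, R. (2026). Spurious quantum
correlations. arXiv:2609.04157.

\rf Man\v{c}inska, L., \& Roberson, D. E. (2016). Quantum homomorphisms.
\emph{Journal of Combinatorial Theory, Series B, 118}, 228--267.

\rf Man\v{c}inska, L., Roberson, D. E., \& Varvitsiotis, A. (2016). On deciding
the existence of perfect entangled strategies for nonlocal games. \emph{Chicago
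Journal of Theoretical Computer Science}.

\rf Manski, C. F. (1990). Nonparametric bounds on treatment effects.
\emph{American Economic Review, 80}, 319--323.

\rf Mermin, N. D. (1990). Simple unified form for the major no-hidden-variables
theorems. \emph{Physical Review Letters, 65}, 3373--3376.

\rf Navascu\'es, M., Pironio, S., \& Ac\'in, A. (2008). A convergent hierarchy
of semidefinite programs characterizing the set of quantum correlations.
\emph{New Journal of Physics, 10}, 073013.

\rf Paulsen, V. I., Severini, S., Stahlke, D., Todorov, I. G., \& Winter, A.
(2016). Estimating quantum chromatic numbers. \emph{Journal of Functional
Analysis, 270}, 2188--2222.

\rf Pearl, J. (1995). On the testability of causal models with latent and
instrumental variables. \emph{Uncertainty in Artificial Intelligence, 11},
435--443.

\rf Peres, A. (1990). Incompatible results of quantum measurements.
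\emph{Physics Letters A, 151}, 107--108.

\rf Poderini, D., Chaves, R., Agresti, I., Carvacho, G., \& Sciarrino, F.
(2019). Exclusivity graph approach to instrumental inequalities.
\emph{Uncertainty in Artificial Intelligence, 35}.

\rf Raz, R. (1998). A parallel repetition theorem. \emph{SIAM Journal on
Computing, 27}, 763--803.

\rf Sachs, M. C., Gabriel, E. E., Evans, R. J., \& Sj\"olander, A. (2026).
Deriving complete constraints in hidden variable models. arXiv:2601.11242.

\rf Song, Y., Guo, F. R., Chan, K. C. G., \& Richardson, T. S. (2024). The
categorical instrumental variable model: Characterization, partial
identification, and statistical inference. arXiv:2405.09510.

\rf Van Himbeeck, T., Bohr Brask, J., Pironio, S., Ramanathan, R., Sainz, A. B.,
\& Wolfe, E. (2019). Quantum violations in the instrumental scenario and their
relations to the Bell scenario. \emph{Quantum, 3}, 186.

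\end{document}
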